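\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Explicit oscillatory constant flux solutions for the Smoluchowski coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira, Lukkarinen, Nota and Vel\'azquez have shown that, for suitable kernels of homogeneity $\gamma$, the power law $Cx^{-(\gamma+3)/2}$ is not the only constant flux solution of Smoluchowski's coagulation equation. We give a short and elementary proof of their theorem, in which the second solution is the explicit function $Cx^{-(\gamma+3)/2}[1-2\varepsilon\cos(k\log x)]^{2}$. Prescribing this function leaves eight real linear equations for the kernel, and a positive kernel satisfying them is found by a convexity argument.
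\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and earlier work}

Smoluchowski's coagulation equation for the density $f(x,\tau)$ of clusters of volume $x>0$ at time $\tau$ reads
\[
\partial_\tau f(x,\tau)=\frac12\int_0^x K(x-y,y)f(x-y,\tau)f(y,\tau)\,dy-f(x,\tau)\int_0^\infty K(x,y)f(y,\tau)\,dy .
\]
It is formally equivalent to the conservation law $\partial_\tau(xf)+\partial_xJ=0$, with the flux
\begin{equation}\label{eq:flux}
J(x;f)=\int_0^x dy\int_{x-y}^\infty dz\,K(y,z)\,y f(y)f(z).
\end{equation}
A \emph{constant flux solution} is a time independent density $f\geq0$ such that
\begin{equation}\label{eq:const}
J(x;f)=J_0>0\qquad\text{for all }x>0 .
\end{equation}
We consider symmetric kernels of homogeneity $\gamma\in\R$, that is,
\begin{equation}\label{eq:kernel}
K(x,y)=(x+y)^\gamma\,\Phi\Big(\frac{x}{x+y}\Big),\qquad \Phi(s)=\Phi(1-s),\quad 0<s<1,
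\end{equation}
where $\Phi(s)$ is of order $s^{-p}$ as $s\to0^+$ and
\begin{equation}\label{eq:local}
\gamma+2p<1 .
\end{equation}
Under this condition \eqref{eq:const} has the power law solution (cf.\ \cite{CRZ,TIN})
\begin{equation}\label{eq:power}
f(x)=C_0\,x^{-\frac{\gamma+3}{2}},\qquad
C_0=\sqrt{J_0}\,\bigg(\int_0^1dy\int_{1-y}^\infty dz\,\frac{K(y,z)}{y^{\frac{\gamma+1}{2}}z^{\frac{\gamma+3}{2}}}\bigg)^{-1/2}.
\end{equation}

Constant flux solutions describe the large clusters in stationary states sustained by a source \cite{FLNV21}. They are also the expected long time limits of solutions fed by a flux of mass from the origin, and this convergence is proved in \cite{FV} for the constant kernel and zero initial data. In both problems one needs to know whether \eqref{eq:power} is the only solution of \eqref{eq:const}. Oscillations in the volume variable occur in other coagulation problems, notably for kernels concentrated on or near the diagonal \cite{HNV,LNV}. Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} discovered that they occur in \eqref{eq:const} too: for certain kernels there is a solution equal to the power law times a nonconstant periodic function of $\log x$.

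The proof in \cite{FLNV}, which to our knowledge is the only one available, is a bifurcation argument in infinite dimensions. One first builds a kernel for which the Fourier symbol of the linearized problem has a real zero. One then determines the asymptotics of the symbol at high frequencies, estimates the nonlinearity in fractional Sobolev spaces, and obtains the solution and a correction to the kernel from a contraction principle.

Here we prescribe the solution and treat the kernel as the only unknown. If the periodic factor is a trigonometric polynomial in $\log x$, then so is the flux, and \eqref{eq:const} reduces to finitely many linear equations for $\Phi$. The only difficulty is to solve them with $\Phi>0$. This is impossible for the most obvious factor, a constant plus a cosine (Remark \ref{rem:square}), but we show that it is possible for its square. No linearized operator has to be inverted, and no fixed point theorem is needed.

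Three ideas are taken from \cite{FLNV}: cancelling a Fourier mode by adding positive bumps to the kernel, locating the bumps with the help of two phases that rotate at very different speeds, and correcting the kernel in finitely many directions along the branch. Fitting positive rates to prescribed steady states is a familiar method for chemical reaction networks, see e.g.\ \cite{Fe}, and the separation argument that we use is standard in the theory of moment problems \cite{KS}. The new ingredients are the explicit profile and the computation in Lemma \ref{lem:sign}, which shows that positivity of the kernel is no obstruction for it.

\subsection{Main result}

We use the same kernels and the same topology as \cite{FLNV}. Let $\mathcal K_{\gamma,p}$ be the set of kernels \eqref{eq:kernel} such that $\Phi$ is continuous and strictly positive in $(0,1)$ and $s^p\Phi(s)$ has a limit in $(0,\infty)$ as $s\to0^+$. The distance between two such kernels is
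\begin{equation}\label{eq:metric}
\dist(\Phi_1,\Phi_2)=\sup_{0<s<1}s^p\,|\Phi_1(s)-\Phi_2(s)| .
\end{equation}

\begin{theorem}\label{thm:main}
Let $J_0>0$ and let $\gamma,p\in\R$ satisfy \eqref{eq:local}. For every sufficiently large $k>0$ there are $\delta\in(0,\frac12)$ and a family of kernels $K_\varepsilon\in\mathcal K_{\gamma,p}$, $\varepsilon\in(-\delta,\delta)$, continuous with respect to \eqref{eq:metric}, such that the problem \eqref{eq:flux}, \eqref{eq:const} with $K=K_\varepsilon$ is solved both by the power law \eqref{eq:power} and by
\begin{equation}\label{eq:solution}
f_\varepsilon(x)=A_\varepsilon\,x^{-\frac{\gamma+3}{2}}\big[1-2\varepsilon\cos(k\log x)\big]^2 ,
\end{equation}
where $A_\varepsilon>0$ depends continuously on $\varepsilon$. In particular, with $Q=e^{2\pi/k}>1$, which is independent of $\varepsilon$, we have $f_\varepsilon(Qx)=Q^{-\frac{\gamma+3}{2}}f_\varepsilon(x)$, and for $\varepsilon\neq0$ the function $f_\varepsilon$ is not a power law in $(1,Q)$.
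\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{FLNV}, which is stated for $0\le\gamma+2p<1$ and for some $Q>1$. As in that paper, the kernels constructed satisfy $\Phi_\varepsilon\in C^\infty(0,1)$ and $s^p\Phi_\varepsilon(s)\to1$ as $s\to0^+$, and the solutions $f_\varepsilon$ branch off from the power law at $\varepsilon=0$. The kernels can also be chosen real analytic (Remark \ref{rem:analytic}).
\end{remark}

\subsection{Plan of the paper and notation}

In Section \ref{ssec:reform} we write the flux as an integral over the volume fraction of the smaller cluster in a collision. In Section \ref{ssec:linear} we derive the linear equations for the kernel and state the result on their solvability, Theorem \ref{thm:cone}. We deduce Theorem \ref{thm:main} from it in Section \ref{ssec:bif}, and we prove Theorem \ref{thm:cone} in Section \ref{sec:cone}.

Throughout, $t$ stands for $1-s$, and $x^{ik}=e^{ik\log x}$ for $x>0$. We identify $\CC^4$ with $\R^8$, whose standard basis is $e_1,\dots,e_8$. We write $\mathcal P$ for the set of non-negative smooth functions with compact support in $(0,\frac12)$.

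\section{Proof of the main result}

\subsection{Reformulation of the flux}\label{ssec:reform}

By symmetry, a kernel \eqref{eq:kernel} is determined by the weight
\begin{equation}\label{eq:weight}
w(s)=(st)^{-\frac{\gamma+3}{2}}\,\Phi(s),\qquad 0<s\le\tfrac12 .
\end{equation}
We also set $\ell(s)=s\log\frac1s+t\log\frac1t$.

\begin{proposition}\label{prop:flux}
Assume \eqref{eq:local} and let $K\in\mathcal K_{\gamma,p}$. Then $w\ell$ is integrable in $(0,\frac12)$. If $f(x)=x^{-\frac{\gamma+3}{2}}h(x)$ with $h\ge0$ bounded and continuous, then
\begin{equation}\label{eq:flux2}
J(x;f)=\int_0^{1/2}ds\,w(s)\bigg(s\int_x^{x/s}+\;t\int_x^{x/t}\bigg)h(rs)h(rt)\,\frac{dr}{r}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
In $(0,\frac12)$ we have $w(s)\ell(s)\le Cs^{-\frac{1+\gamma+2p}{2}}\log\frac1s$, which is integrable by \eqref{eq:local}. Substitute $y=rs$, $z=rt$ in \eqref{eq:flux}. Then $dy\,dz=r\,dr\,ds$, and the region $y<x<y+z$ becomes $x<r<x/s$. Hence
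\[
J(x;f)=\int_0^1ds\,(st)^{-\frac{\gamma+3}{2}}\Phi(s)\;s\int_x^{x/s}h(rs)h(rt)\,\frac{dr}{r}.
\]
Exchanging $s$ and $t$ in the part $s>\frac12$ gives the formula in \eqref{eq:flux2}. Its right-hand side is at most $\|h\|_\infty^2\int_0^{1/2}w\ell\,ds$.
\end{proof}

For $h=1$ the flux equals the positive constant $\int_0^{1/2}w\ell\,ds$. Since $J$ is quadratic in $f$, it follows that \eqref{eq:power} solves \eqref{eq:const} for every $K\in\mathcal K_{\gamma,p}$.

\subsection{Linear problem for the kernel}\label{ssec:linear}

We now insert in \eqref{eq:flux2} the function
\[
h_\varepsilon(x)=\big[1-2\varepsilon\cos(k\log x)\big]^2=\big(1-\varepsilon x^{ik}-\varepsilon x^{-ik}\big)^2,\qquad k>0,\quad|\varepsilon|<\tfrac12 .
\]
In terms of $\xi=(rt)^{ik}$ and $\zeta=(s/t)^{ik}$ we have
\[
h_\varepsilon(rs)h_\varepsilon(rt)=(1-\varepsilon\zeta\xi-\varepsilon\bar\zeta\bar\xi)^2\,(1-\varepsilon\xi-\varepsilon\bar\xi)^2 .
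\]
When the product is expanded, a term with $n+j$ factors $\xi$ and $j$ factors $\bar\xi$ is a multiple of $\varepsilon^{n+2j}\xi^n$. Since the product is real, it follows that
\begin{equation}\label{eq:expand}
h_\varepsilon(rs)h_\varepsilon(rt)=P_0(\zeta,\varepsilon)+2\re\sum_{n=1}^4\varepsilon^nP_n(\zeta,\varepsilon)\,\xi^n ,
\end{equation}
where the $P_n$ are polynomials in $\zeta,\bar\zeta,\varepsilon$. Only the terms with $j=0$ contribute to $q_n(\zeta):=P_n(\zeta,0)$. Thus $q_n$ is the coefficient of $z^n$ in $(1-\zeta z)^2(1-z)^2$, namely
\begin{equation}\label{eq:q}
q_1=-2-2\zeta,\qquad q_2=1+4\zeta+\zeta^2,\qquad q_3=-2\zeta-2\zeta^2,\qquad q_4=\zeta^2 .
\end{equation}

For $n\geq 1$, using $s+t=1$, we find
\[
\bigg(s\int_x^{x/s}+\;t\int_x^{x/t}\bigg)(rt)^{ink}\,\frac{dr}{r}=\frac{x^{ink}}{ink}\big(s\zeta^{-n}+t-t^{ink}\big).
\]
Therefore the flux of $f(x)=x^{-\frac{\gamma+3}{2}}h_\varepsilon(x)$ is
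\begin{equation}\label{eq:modes}
J(x;f)=\int_0^{1/2}w(s)\ell(s)P_0(\zeta,\varepsilon)\,ds+\frac2k\re\sum_{n=1}^4\varepsilon^n\,\Psi_n(\varepsilon;w)\,x^{ink},
\end{equation}
where
\begin{equation}\label{eq:V}
\Psi_n(\varepsilon;w)=\int_0^{1/2}w(s)V_n(s,\varepsilon)\,ds,\qquad
V_n(s,\varepsilon)=P_n(\zeta,\varepsilon)\,\frac{s\zeta^{-n}+t-t^{ink}}{in}.
\end{equation}
Notice that $|s\zeta^{-n}+t-t^{ink}|\le 2s+nk\log\frac1t\le C_k\,\ell(s)$ in $(0,\frac12)$. Hence the vector $\Psi=(\Psi_1,\dots,\Psi_4)\in\CC^4$ is defined whenever $w\ell$ is integrable, and it is linear in $w$ and polynomial in $\varepsilon$.

By \eqref{eq:modes}, the flux is independent of $x$ if $w$ satisfies the eight real linear equations
\begin{equation}\label{eq:linear}
\Psi(\varepsilon;w)=0 .
\end{equation}
It will be enough to understand $\Psi$ at $\varepsilon=0$. The following result, in which $\gamma$ and $p$ play no role, is proved in Section \ref{sec:cone}.

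\begin{theorem}\label{thm:cone}
If $k$ is sufficiently large, then $\{\Psi(0;\rho):\rho\in\mathcal P\}=\CC^4$.
\end{theorem}

\subsection{The branch of non-power law solutions}\label{ssec:bif}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$ as in Theorem \ref{thm:cone}, and let $w_*$ be the weight \eqref{eq:weight} of $\Phi_*(s)=(st)^{-p}$. Choose $\rho_0,\dots,\rho_8\in\mathcal P$ such that
\[
\Psi(0;\rho_0)=-\Psi(0;w_*),\qquad \Psi(0;\rho_j)=e_j,\quad j=1,\dots,8 .
\]
For a weight of the form
\[
w_\varepsilon=w_*+\rho_0+\sum_{j=1}^8\alpha_j(\varepsilon)\rho_j ,
\]
equation \eqref{eq:linear} is the real $8\times8$ linear system
\[
\sum_{j=1}^8\alpha_j(\varepsilon)\,\Psi(\varepsilon;\rho_j)=-\Psi(\varepsilon;w_*+\rho_0).
\]
Its coefficients are polynomials in $\varepsilon$. At $\varepsilon=0$ its matrix is the identity and its right-hand side vanishes. By Cramer's rule, it has a continuous solution in some interval $|\varepsilon|<\delta<\frac12$, with $\alpha_j(0)=0$.

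Let $S\subset(0,\frac12)$ be the union of the supports of $\rho_0,\dots,\rho_8$. We have $w_\varepsilon=w_*$ outside the compact set $S$, and $w_*+\rho_0$ has a positive minimum in $S$. After reducing $\delta$, we therefore have $w_\varepsilon>0$ in $(0,\frac12]$. Define $\Phi_\varepsilon(s)=(st)^{\frac{\gamma+3}{2}}w_\varepsilon(s)$ for $s\le\frac12$, extend it by $\Phi_\varepsilon(s)=\Phi_\varepsilon(1-s)$, and let $K_\varepsilon$ be given by \eqref{eq:kernel}. The function $\Phi_\varepsilon$ is positive and coincides with $\Phi_*$ in fixed neighbourhoods of $0$, $\frac12$ and $1$. Hence it is smooth, $K_\varepsilon\in\mathcal K_{\gamma,p}$, and
\[
\dist(\Phi_\varepsilon,\Phi_{\varepsilon'})\le C\sum_{j=1}^8|\alpha_j(\varepsilon)-\alpha_j(\varepsilon')| ,
\]
so that the family is continuous.

By \eqref{eq:modes} and \eqref{eq:linear}, the flux of $x^{-\frac{\gamma+3}{2}}h_\varepsilon(x)$ for the kernel $K_\varepsilon$ is the constant
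\[
M_\varepsilon=\int_0^{1/2}w_\varepsilon(s)\ell(s)P_0(\zeta,\varepsilon)\,ds .
\]
This is continuous in $\varepsilon$, and it is positive because the integrand in \eqref{eq:flux} is positive. Thus \eqref{eq:solution} solves \eqref{eq:const} with $A_\varepsilon=\sqrt{J_0/M_\varepsilon}$. The power law is a solution by Section \ref{ssec:reform}. Finally, $h_\varepsilon(Qx)=h_\varepsilon(x)$, and for $\varepsilon\ne0$ the function $h_\varepsilon$ is not monotone in $(1,Q)$, which gives the last assertions.
\end{proof}

\begin{remark}\label{rem:square}
The square in \eqref{eq:solution} cannot be dropped. For $h(x)=1-2\varepsilon\cos(k\log x)$ with $0<|\varepsilon|<\frac12$ and $k>0$, formula \eqref{eq:expand} holds with $P_1=-1-\zeta$, $P_2=\zeta$ and $P_3=P_4=0$. A constant flux would then require $\int_0^{1/2}wG_1\,ds=\int_0^{1/2}wG_2\,ds=0$, where
\[
G_1=1+s\bar\zeta+t\zeta-s^{ik}-t^{ik},\qquad G_2=s\bar\zeta+t\zeta-(st)^{ik}.
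\]
This is impossible for $w>0$, because $\re(G_1-\frac12G_2)=[1-\cos(k\log s)]\,[1-\cos(k\log t)]$ is positive almost everywhere.
\end{remark}

\section{Construction of the positive weights: proof of Theorem \ref{thm:cone}}\label{sec:cone}

We have to rule out an obstruction like the one in Remark \ref{rem:square}, that is, a nontrivial linear combination of the eight integrands which does not change sign. We do this first for the functions that will arise as their limits when $k\to\infty$.

\begin{lemma}\label{lem:sign}
Let $q_1,\dots,q_4$ be as in \eqref{eq:q} and let $b\in\CC^4$. Suppose that
\[
F(\theta,\zeta):=\re\sum_{n=1}^4b_n\,q_n(\zeta)\,\frac{1-e^{-in\theta}}{in}\ge0
\]
for all $\theta\in\R$ and all $\zeta\in\CC$ with $|\zeta|=1$. Then $b=0$.
\end{lemma}

\begin{proof}
Since $F(0,\zeta)=0$, the function $F(\cdot,\zeta)$ has a minimum at $\theta=0$ for every $\zeta$. We examine its first three derivatives at that point. The first one vanishes, so that
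\[
0=\re\sum_{n=1}^4b_nq_n(\zeta)=\re\big[(b_2-2b_1)-2(b_1-2b_2+b_3)\zeta+(b_2-2b_3+b_4)\zeta^2\big]
\]
on the unit circle. The coefficients of $\zeta$ and $\zeta^2$ must then be zero. This says that $b_1,\dots,b_4$ is an arithmetic progression, $b_n=\lambda+\mu n$ with $\lambda,\mu\in\CC$.

From \eqref{eq:q} we obtain, for $|\zeta|=1$,
\[
\sum_{n=1}^4n\,q_n(\zeta)=0,\qquad\sum_{n=1}^4n^2q_n(\zeta)=2(1-\zeta)^2=-2|1-\zeta|^2\,\zeta .
\]
The second derivative is non-negative at a minimum, whence
\[
0\le\partial_\theta^2F(0,\zeta)=\im\sum_{n=1}^4n\,b_nq_n(\zeta)=-2|1-\zeta|^2\im(\mu\zeta).
\]
The right-hand side takes both signs on the unit circle unless $\mu=0$. Therefore $\mu=0$, and the second derivative vanishes for every $\zeta$. At a minimum the third derivative must then vanish as well:
\[
0=\partial_\theta^3F(0,\zeta)=-\re\sum_{n=1}^4n^2b_nq_n(\zeta)=2|1-\zeta|^2\re(\lambda\zeta).
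\]
Since this holds on the whole unit circle, $\lambda=0$.
\end{proof}

We will combine the lemma with the separation theorem in the following form (cf.\ \cite[Section 11]{Ro}): if a nonempty convex cone in $\R^d$ is not all of $\R^d$, then some nonzero linear functional is non-negative on it. The cone need not be closed.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The set $\{\Psi(0;\rho):\rho\in\mathcal P\}$ is a convex cone in $\CC^4$. Suppose that it differs from $\CC^4$ along a sequence of values $k\to\infty$, and write $V_n^{(k)}$ for the functions in \eqref{eq:V}. For each of these $k$ there is a unit vector $b^{(k)}\in\CC^4$ such that $\re\sum_nb^{(k)}_n\Psi_n(0;\rho)\ge0$ for all $\rho\in\mathcal P$. As the $V_n^{(k)}$ are continuous in $s$, this implies
\begin{equation}\label{eq:pointwise}
\re\sum_{n=1}^4b_n^{(k)}V^{(k)}_n(s,0)\ge0\qquad\text{for all }s\in(0,\tfrac12).
\end{equation}
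Passing to a subsequence, we may assume that $b^{(k)}\to b$ with $|b|=1$.

Fix $\theta>0$ and $\zeta$ with $|\zeta|=1$. Choose $\sigma_k\in[0,2\pi)$ such that $(\theta/k)^{ik}e^{i\sigma_k}=\zeta$, and define $s_k$ and $t_k=1-s_k$ by
\[
\frac{s_k}{t_k}=\frac{\theta}{k}\,e^{\sigma_k/k}.
\]
Then $(s_k/t_k)^{ik}=\zeta$, while $s_k\to0$ and $k\log t_k=-k\log(1+s_k/t_k)\to-\theta$. Hence, by \eqref{eq:V},
\[
V_n^{(k)}(s_k,0)\longrightarrow q_n(\zeta)\,\frac{1-e^{-in\theta}}{in}\qquad\text{as }k\to\infty .
\]
Taking $s=s_k$ in \eqref{eq:pointwise} and passing to the limit, we obtain $F(\theta,\zeta)\ge0$. This holds for all $\theta>0$, and thus for all $\theta\in\R$ by periodicity. Lemma \ref{lem:sign} gives $b=0$, which contradicts $|b|=1$.
\end{proof}

\begin{remark}\label{rem:analytic}
To obtain real analytic kernels, fix an integer $m\ge\max\{1,p\}$ and replace $\mathcal P$ by the convex cone of functions $w_*(s)(st)^mR(st)$, where $R$ is a polynomial that is non-negative in $[0,\frac14]$. Since $s\mapsto st$ is a homeomorphism of $[0,\frac12]$ onto $[0,\frac14]$, the Weierstrass approximation theorem shows that \eqref{eq:pointwise} still follows. The construction in Section \ref{ssec:bif} then yields
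\[
\Phi_\varepsilon(s)=(st)^{-p}\big[1+(st)^mR_\varepsilon(st)\big],\qquad 0<s<1,
\]
where the $R_\varepsilon$ are polynomials of bounded degree with coefficients continuous in $\varepsilon$, and $R_0\ge0$ in $[0,\frac14]$. These functions are positive for small $|\varepsilon|$. They depend continuously on $\varepsilon$ with respect to \eqref{eq:metric} because $s^p(st)^{m-p}\le1$.
\end{remark}

\end{document}
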